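\documentclass[aps,prl,onecolumn,amssymb,amsmath]{revtex4}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\sgn}{\mathop{\mathrm{sgn}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\overline{#1}}
\begin{document}

\title{Arrested Pairs and Remanent Order in a Disordered Carpet of Hydrodynamically Coupled Rotors}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We analyze the Uchida--Golestanian model of a bacterial carpet, a square array of rotors with hydrodynamic coupling $\gamma$ and random mounting angles of spread $\delta_0$. No mean-field or angular averaging is used, and the results hold for infinite time and arbitrarily large arrays. For realistic coupling we prove that a finite fraction of the rotors is coherent at every $\delta_0$, including those beyond the mean-field threshold $1.35\gamma$. For $\gamma\ll\delta_0\le1$ this fraction is asymptotic to $(9\zeta(3)/32)(\gamma/\delta_0)^2$ for every initial condition, up to a relative correction exponentially small in $\delta_0^{-2}$. It is carried by pairs of rotors that arrest each other. The pairs are bistable, so an aligned carpet keeps a macroscopic orientational order forever, whose magnitude and direction we calculate. For isotropic power-law coupling, in contrast, we prove that the quadratic tail of the order parameter predicted by many-body perturbation theory is absent.
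\end{abstract}

\maketitle

\paragraph{Introduction. -}

Whether dissimilar oscillators can act in concert is a basic question of nonequilibrium physics. For all-to-all coupling, Kuramoto's theory gives a sharp answer: a coherent group exists only when the spread of frequencies is below a threshold~\cite{Kuramoto}. Much less is known on lattices. Strogatz and Mirollo proved that complete locking has vanishing probability in large locally coupled arrays~\cite{SM}. For a coupling $\propto r^{-\alpha}$ in $D$ dimensions, a spin-wave approximation predicts long-range phase order when $\alpha<3D/2$~\cite{CC}.

Viscous flow along a wall gives the borderline case $\alpha=3$, $D=2$. It couples cilia~\cite{VJ} and the flagella of bacterial carpets, which order only partially~\cite{Darnton}. The effects of disorder are now also being studied in arrays of synthetic micromotors~\cite{Braun}.

Uchida and Golestanian modeled a carpet as an array of rotors~\cite{UG1} and gave the rotors random mounting angles~\cite{UG2}. After averaging the interaction over directions, they derived a mean-field threshold $\delta_{0c}=1.35\gamma$, above which the coherent group vanishes. Their simulation instead showed a gradual transition, with a peak at zero frequency that survives above $\delta_{0c}$. They left its explanation open. The closest subsequent work is Uchida's many-body theory for isotropic coupling~\cite{Uchida}, which treats the local fields as constant in time and expands in $\alpha/D-1$. It attributes the smearing to locally uniform regions, and predicts an order parameter quadratic in the coupling at weak coupling for $\alpha>D$. Neither theory bounds its errors. Both omit the term of the hydrodynamic interaction that depends on the sum of two phases. Terms of this kind have been studied for global coupling~\cite{CMG}.

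In this letter we treat the full equations rigorously. We show that the coherent group survives at every disorder strength for realistic coupling. We then determine the tails of the coherent fraction, the order parameter and the frequency deviation, with their coefficients. These tails are quadratic, but the first two are produced by the omitted term: for the isotropic model, the tail predicted in Ref.~\cite{Uchida} does not exist. The main task is to control the moving rotors for all time without knowing their possibly chaotic motion.

\paragraph{Model. -}

The rotors occupy an $L\times L$ periodic square lattice with unit spacing and $N=L^2$ sites. Rotor $i$ has an arm at angle $\phi_i$ and pushes the fluid in the direction $\phi_i-\delta_i$. The mounting angles $\delta_i$ are independent centered Gaussians with standard deviation $\delta_0$, and the intrinsic frequencies are $\omega_0\sin\delta_i$. The flow is given by the far-field Blake tensor $\propto{\bf rr}/r^5$~\cite{Blake}. With $\gamma$ the coupling constant of Ref.~\cite{UG2}, we put
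\[
g=\frac{3\gamma}{2\pi},\qquad \eps=\frac{g}{\delta_0},\qquad w_i=\frac{\sin\delta_i}{g},
\]
and measure time in units of $1/(g\omega_0)$. Then $\dot\phi_i=w_i+F_i$, where
\begin{align}
F_i&=-\sum_{j\ne i}J_{ij}\sin(\phi_i-\theta_{ij})\cos(\phi_j-\delta_j-\theta_{ij})\nonumber\\
&=-\frac12\sum_{j\ne i}J_{ij}\left[\sin(\phi_i-\phi_j+\delta_j)+\sin(\phi_i+\phi_j-\delta_j-2\theta_{ij})\right].
\label{model}
\end{align}
Here $r_{ij}$ and $\theta_{ij}$ are the length and direction of the shortest separation, and $J_{ij}=r_{ij}^{-3}$. Pairs whose shortest separation is not unique are left uncoupled. Reference~\cite{UG2} writes the last term with a cosine, which amounts to shifting all phases by $\pi/4$.

We need the lattice sums $Z_3=\sum_jJ_{ij}<9.04$ and $Z_6=\sum_jJ_{ij}^2$. The latter tends to the classical value $\pi^3\zeta(3)/8\approx4.659$ as $L\to\infty$. Square symmetry gives $\sum_jJ_{ij}^ke^{2i\theta_{ij}}=0$. By the Cauchy--Schwarz inequality, for every $\phi$,
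\begin{equation}
\sum_jJ_{ij}|\sin(\phi-\theta_{ij})|\le Z_3/\sqrt2<V\equiv6.4 .
\label{V}
\end{equation}
In particular $|F_i|\le V$.

An overline denotes the limit of $T^{-1}\int_0^Tdt$ along a solution. The limit is taken on any sequence $T\to\infty$ for which it exists for all continuous functions of the phases. Such sequences exist by compactness, and we call each such average a steady state. The time derivative of a bounded function averages to zero in every steady state.

Let $z_i=e^{i\phi_i}$ and $\Omega_i=\av{\dot\phi_i}$. The coherent fraction, the complex order parameter and the frequency deviation are
\[
p=\frac1N\sum_i\ind[\Omega_i=0],\qquad M=\frac1N\sum_i\av{z_i},\qquad Q=\Big(\sum_i\Omega_i^2\Big/\sum_iw_i^2\Big)^{1/2}.
\]
The order parameter $S=|N^{-1}\sum_iz_i|$ of Ref.~\cite{UG2} obeys $\av S\ge|M|$. We write $\E$ for the average over the disorder, and over the initial phases when they are random.

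\paragraph{Transition behavior. -}

We first state the three results.

(I) {\it The coherent group survives at every disorder strength.} Let $0<\gamma\le0.012$, which includes the estimate $\gamma\sim10^{-2}$ for real carpets~\cite{UG2}. For every $\delta_0>0$ there is $c>0$ such that, for large $L$ and with probability at least $1-e^{-cN}$, all steady states satisfy
\begin{equation}
c\le p\le1-c .
\label{resI}
\end{equation}
Moreover, the phase space contains at least $2^{cN}$ disjoint nonempty open regions that no solution can leave.

(II) {\it The tails.} Let $\delta_0\le1$ (in radians). Consider any limit with $\eps\to0$ and $\eps L\to\infty$, for example $L\to\infty$ followed by $\gamma\to0$. Define
\begin{equation}
p_*=\frac{9\zeta(3)}{32}\Big(\frac{\gamma}{\delta_0}\Big)^2\approx0.338\Big(\frac{\gamma}{\delta_0}\Big)^2,\qquad\kappa=e^{-\pi^2/(2\delta_0^2)} .
\label{pstar}
\end{equation}
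We write $f\simeq f_*$ when $\E\sup|f-f_*|\le[5\kappa+o(1)]p_*$, the supremum running over the steady states reached from the stated initial conditions. The term $5\kappa$ accounts for flagella mounted backwards. It is below $0.036$ throughout, and below $10^{-7}$ for $\delta_0\le30^\circ$. Then
\begin{align}
p&\simeq p_* &&\text{for all initial conditions},\label{resp}\\
M&\simeq\frac{\sqrt2}{3}\Big(e^{i\Phi}-\frac{c_4}{3}e^{-3i\Phi}\Big)p_* &&\text{if all }\phi_i(0)=\Phi,\label{resM}\\
M&\simeq0 &&\text{for independent uniform }\phi_i(0).\label{resM0}
\end{align}
Here $c_4=\sum r^{-6}\cos4\theta\big/\sum r^{-6}\approx0.76$, with sums over the infinite lattice. The order in Eq.~(\ref{resM}) cannot be improved by more than a constant factor, since over all initial conditions
\begin{equation}
\E\sup|M|\le[1+5\kappa+o(1)]p_* .
\label{resmax}
\end{equation}
If in addition $\delta_0^5/\eps\to0$, then in probability and uniformly over all steady states
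\begin{equation}
(1-Q)/p_*\to\pi/4 .
\label{resQ}
\end{equation}

The modulus of the right side of Eq.~(\ref{resM}) ranges from $0.35p_*$ for alignment along a lattice axis to $0.59p_*$ along a diagonal. An aligned carpet therefore has $\E\av S\ge0.1(\gamma/\delta_0)^2$ in the thermodynamic limit, for all sufficiently small $\gamma/\delta_0$. Mean-field theory gives $p=S=1-Q=0$ in this regime.

(III) {\it Isotropic coupling has no quadratic tail.} On a $D$-dimensional periodic cubic lattice, let
\begin{equation}
\dot\phi_i=w_i-\frac12\sum_{j\ne i}J_{ij}\sin(\phi_i-\phi_j),\qquad J_{ij}=r_{ij}^{-\alpha},
\label{iso}
\end{equation}
with fixed $\alpha>D$. Let the $w_i$ be independent Gaussians with any common mean and standard deviation $1/\eps$. Then, over all initial conditions and uniformly in $L$,
\begin{equation}
\E\sup|M|=o(\eps^2),\qquad\E\sup p=o(\eps^2).
\label{resiso}
\end{equation}
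The bound on $M$ persists if the phases are measured from any reference angle $\Theta(t)$ with $|\dot\Theta|\le\eps^2$, even one that depends on the solution. It is therefore not an artifact of a slow global drift. This excludes Eq.~(21) of Ref.~\cite{Uchida}, which in our units predicts $|M|\approx\eps^2\sum_jJ_{ij}^2/24$ for the same time-averaged quantity.

\paragraph{Pair dynamics. -}

Take two rotors, labeled 1 and 2. Put $J=J_{12}$, $\theta=\theta_{12}$ and $x_i=\phi_i-\theta$, and write $x_\pm=x_1\pm x_2$, and likewise for other variables. We remove the torque of a set ${\cal F}$ of other, fast rotors by the standard change of variables of averaging theory~\cite{SVM}:
\[
y_i=x_i+\xi_i,\qquad\xi_i=\sum_{l\in{\cal F}}\frac{J_{il}}{w_l}\sin(\phi_i-\theta_{il})\sin(\phi_l-\delta_l-\theta_{il}).
\]
In $\dot\xi_i$, the part $w_l$ of $\dot\phi_l$ cancels the torque exerted by rotor $l$. We obtain the exact equation
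\begin{equation}
\dot y_1=w_1-J\sin x_1\cos(x_2-\delta_2)+\rho_1
\label{ydot}
\end{equation}
and its counterpart with $1\leftrightarrow2$. At all times,
\begin{equation}
|\rho_i|\le\sum_{l\in{\cal F}}\frac{J_{il}}{|w_l|}\Big[(|w_i|+V)|\cos(\phi_i-\theta_{il})|+V|\sin(\phi_i-\theta_{il})|\Big]+\sum_{l\notin{\cal F}\cup\{1,2\}}J_{il}.
\label{rho}
\end{equation}

Result (I) now follows from a rare-region argument, in the spirit of Refs.~\cite{Vojta,Uchida}. Let 1 and 2 be nearest neighbors with $|w_i|,|\delta_i|\le\eta$. Let ${\cal F}$ consist of the other rotors within a distance $\ell$ of the pair, and suppose that they all have $|w_l|\ge170$. This local event has positive probability, because $1/g>174$. By Eqs.~(\ref{V}), (\ref{ydot}) and (\ref{rho}), $|\xi_i|\le V/170$ and
\[
|\dot y_\pm+\sin x_\pm|\le4V^2/170+O(\eta+1/\ell)<0.97
\]
for a fixed small $\eta$ and large $\ell$. On the other hand $\cos(2V/170)>0.99$. Hence neither $y_+$ nor $y_-$ can cross $\pi/2$ upwards or $-\pi/2$ downwards, modulo $2\pi$. Both phases stay bounded, so $\Omega_1=\Omega_2=0$ whatever the other rotors do.

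The region $|y_1|+|y_2|<\pi/2$ and its translate by $(\pi,\pi)$ cannot be left. They contain all configurations with $x_1=x_2=0$ and $x_1=x_2=\pi$, respectively, so the region can be chosen separately for each such pair. The events in disjoint blocks of the lattice are independent. By the binomial tail bound, their number is at least proportional to $N$, except with exponentially small probability. The same is true of the rotors with $|w_i|>V$, which have $\Omega_i\ne0$. This proves (I).

For (II) we need a pair in typical surroundings. Fix the bond and a bound $|w_1|,|w_2|\le Y$, and define
\[
\beta(x)=\min(1,1/|x|),\qquad q=\sum_{i=1,2}\;\sum_{l\ne1,2}J_{il}\beta(w_l).
\]
Let ${\cal F}$ contain all other rotors with $|w_l|\ge1$. Then $|\xi_i|\le q$ and $|\rho_i|\le(Y+2V)q$. Also $|\sin\delta_i|\le gY$. Up to an error $O(q+g)$ that is uniform in time, $(y_1,y_2)$ therefore solves
\begin{equation}
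\dot x_1=w_1-\sigma_2J\sin x_1\cos x_2,\qquad\dot x_2=w_2-\sigma_1J\sin x_2\cos x_1,
\label{pair}
\end{equation}
where $\sigma_i=\sgn\cos\delta_i$. For $\sigma_1=\sigma_2=1$ the sum and the difference decouple, as they do for two rotating dipoles~\cite{GF}, and obey Adler equations~\cite{Adler}:
\begin{equation}
\dot x_\pm=w_\pm-J\sin x_\pm .
\label{adler}
\end{equation}
Since $\max|w_\pm|=|w_1|+|w_2|$, we distinguish two cases.

(a) Let $|w_1|+|w_2|<J$ and $\sigma_1=\sigma_2=1$. The rotors arrest each other, which is a form of oscillator death~\cite{EK}. For small $q+g$ the barriers at $\pm\pi/2$ hold as above, so $\Omega_1=0$ for all initial conditions. The stable zeros of Eq.~(\ref{adler}) are $\psi_\pm=\arcsin(w_\pm/J)$ modulo $2\pi$. Suppose that neither $x_\pm(0)$ is an unstable zero. The velocity is then bounded away from zero until a prescribed small neighborhood of a stable zero is reached, and it points inwards at the ends of this neighborhood. A small uniform error changes neither fact. As $q+g\to0$,
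\begin{equation}
\av{z_1}\to z^*_{12}=\pm e^{i\theta+i(\psi_++\psi_-)/2}.
\label{zstar}
\end{equation}
The sign is set by the initial phases, and is reversed when both are shifted by $\pi$.

(b) Let $|w_1|+|w_2|>J$, with any signs $\sigma_i$. We claim that, for almost every $(w_1,w_2)$, all invariant probability measures of Eq.~(\ref{pair}) give $e^{ix_1}$ zero mean and give $\dot x_1$ one and the same nonzero mean.

If $\sigma_1=\sigma_2$, we may use Eq.~(\ref{adler}), after shifting $x_2$ by $\pi$ if necessary. When $|w_\pm|\le J$, the variable $x_\pm$ converges and has mean speed $\nu_\pm=0$. Otherwise $\nu_\pm=\sgn(w_\pm)(w_\pm^2-J^2)^{1/2}$, and $e^{ix_\pm/2}$ changes sign after each turn of $x_\pm$, so its mean is zero. At least one variable drifts. If both do, their periods are incommensurate for almost all $(w_1,w_2)$. The time average of $e^{ix_1}=e^{ix_+/2}e^{ix_-/2}$ thus factorizes and vanishes on every orbit, while $\dot x_1$ has the mean $(\nu_++\nu_-)/2\ne0$. Every invariant measure has the same means.

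If $\sigma_1=-\sigma_2$, the flow has the Hamiltonian $H=w_1x_2-w_2x_1-\sigma_2J\sin x_1\sin x_2$. Reversing the signs of $x_2$ and $w_2$ if necessary, we have $|w_+|>J$, so $\dot x_+$ never vanishes. On the circle $x_+=0$ the function $H$ is a coordinate modulo $2\pi w_+$, and the return map shifts it by $\pm2\pi w_2$. For irrational $w_1/w_2$, the uniform measure on the torus is therefore the only invariant one. It gives the means $0$ and $w_1$, which proves the claim.

Now take a sequence of carpets with $q+g\to0$ and with $(w_1,w_2)$ converging to such a point. The time derivative of a smooth periodic function of $(y_1,y_2)$ averages to zero. Every weak limit of the steady-state distributions of $(x_1,x_2)$ is therefore invariant under Eq.~(\ref{pair}). Hence $\av{z_1}\to0$, and $\Omega_1=\av{\dot y_1}$ has a nonzero limit.

In both (a) and (b) the exceptional frequencies form a null set for given initial phases. The conclusions hold along every sequence of frequencies and initial phases that converges to a non-exceptional point. They are thus uniform on compact sets of such points.

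\paragraph{Unpaired rotors. -}

We next show that rotors without a slow neighbor contribute nothing at order $\eps^2$. Define
\[
a_i=\sup\max\big(\ind[\Omega_i=0],\,|\av{z_i}|\big),\qquad A(m)=\sup\big|\av{e^{im\cdot\phi}}\big|,
\]
where $m$ is an integer vector and the suprema run over all steady states. Below, $\eps$ is small, $\delta_0\le1$ (so that $g\le\eps$), and constants $C$ are independent of $\gamma$, $\delta_0$ and $L$.

The density of $v=\eps w_i$ is supported on $|v|<\delta_0^{-1}$, where it is at most
\[
Ce^{-v^2/2}(1-\delta_0^2v^2)^{-1/2}\le C\big[1+(\delta_0^{-1}-|v|)^{-1/2}\big].
\]
It is thus uniformly bounded in $L^{20/11}$. By Young's inequality, a convolution of two such densities is bounded in $L^{10}$. For $x>0$ we obtain
\begin{align}
\Prob(|w_i-h|\le x)&\le C\eps x &&\text{if }|h|\le1/(2g),\label{P1}\\
\Prob(|w_i-h|\le x)&\le C(\eps x)^{1/2} &&\text{for all }h,\label{P2}\\
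\Prob(|kw_i+nw_l|\le x)&\le C(\eps x)^{9/10} &&\text{for }l\ne i\text{ and integers }|k|\le4,\ |n|=1,2.\label{P3}
\end{align}
Moments follow from $\E\beta(f)^s=s\int_1^\infty x^{-s-1}\Prob(|f|\le x)\,dx$. The mean of $\beta$ in these three cases is at most $C\eps\ln(1/\eps)$, $C\eps^{1/2}$ and $C\eps^{9/10}$, respectively. In the first case we also have $\E\beta^{3/2}\le C\eps$ and $\E\beta^{3/4}\le C\eps^{3/4}$. Finally, $\E[\beta(w_i)^s;|w_i|>X]\le C\eps X^{1-s}$ for fixed $s>1$ and all $X\ge1$.

Let $e_k$ be the unit vector of site $k$. Averaging the time derivative of $e^{im\cdot\phi}$ gives
\begin{equation}
|m\cdot w|\,A(m)\le\frac14\sum_{k\ne l}|m_k|J_{kl}\sum_{\pm,\pm}A(m\pm e_k\pm e_l).
\label{rec}
\end{equation}
In particular, $A(m)\le C\beta(m\cdot w)$ when $\sum_k|m_k|$ is bounded. We fix a cutoff $X\ge10$ and treat slow and fast rotors in turn.

{\it Slow rotors,} $|w_i|\le X$. Here we must show that the flow reflected by the spinning neighbors does not pin the rotor. Let $u=1$ or $u=z_i$. For each $j$ put $x=\phi_i-\theta_{ij}$, $x'=\phi_j-\theta_{ij}$ and $U=u\sin x$. Then $\av{uF_i}=-\sum_jJ_{ij}T_j$, with $T_j=\av{U\cos(x'-\delta_j)}$. Averaging the derivative of $U\sin(x'-\delta_j)$ yields
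\[
-w_jT_j=\av{(\partial U/\partial\phi_i)(w_i+F_i)\sin(x'-\delta_j)}+\av{UF_j\cos(x'-\delta_j)} .
\]
We expand the right side in Fourier modes. The only part that depends on $\phi_i$ alone comes from the term $-J_{ij}\sin x'\cos(x-\delta_i)$ of $F_j$. It equals $-\frac12J_{ij}\sin\delta_j\,\av{U\cos(x-\delta_i)}$, and $\sin\delta_j=gw_j$.

Up to a multiple $ne_i$ with $|n|\le3$, every other mode is $\pm e_j$, $\pm2e_j$, or $ke_j\pm e_l$ with $|k|\le2$ and $l\ne i,j$. The coefficients of the last type are $O(J_{il}+J_{jl})$. Since $\beta(f+nw_i)\le C_X\beta(f)$, we find
\[
\Big|T_j-\frac g2J_{ij}\av{U\cos(x-\delta_i)}\Big|\le C_X\beta(w_j)\big[\beta(w_j)+b_j\big],\qquad b_j=\sum_{l\ne i,j}(J_{il}+J_{jl})\sum_{|k|\le2}\beta(w_l-kw_j).
\]
For $|w_j|\le1$ this inequality is trivial. By square symmetry, $\sum_jJ_{ij}^2\sin x\cos(x-\delta_i)=\frac12Z_6\sin\delta_i$, which does not depend on $\phi_i$. The reflected flow thus only rescales the frequency:
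\begin{equation}
\Big|\av{u\dot\phi_i}-\Big(1-\frac{g^2Z_6}{4}\Big)w_i\av u\Big|\le C_XB,\qquad B=\sum_jJ_{ij}\beta(w_j)^2+\sum_jJ_{ij}\beta(w_j)b_j .
\label{slow0}
\end{equation}

For $u=1$, this shows that $\Omega_i=0$ requires $|w_i|\le C_XB$. For $u=z_i$ we have $\av{u\dot\phi_i}=0$, so $|w_i\av{z_i}|\le C_XB$. As $a_i\le1$, it follows that $a_i\le C_X(B/|w_i|)^{3/4}$. Here $B$ is independent of $w_i$, and $\E[|w_i|^{-3/4};|w_i|\le X]\le C_X\eps$. The second sum in $B$ has mean at most $C\eps^{3/2}\ln(1/\eps)$, by Eq.~(\ref{P2}) for $w_l$ and Eq.~(\ref{P1}) for $w_j$. Subadditivity and concavity of the power $3/4$ give
\[
\E B^{3/4}\le\sum_jr_{ij}^{-9/4}\,\E\beta(w_j)^{3/2}+C\eps^{1.1}\le C\eps .
\]
Hence $\E[a_i;|w_i|\le X]\le C_X\eps^2$.

For a second cutoff $Y\ge X$, call $j$ a partner of $i$ if $r_{ij}\le Y$ and $|w_j|\le Y$. Without a partner, every term of the last sum has $r_{ij}>Y$ or $|w_j|>Y$. These terms contribute at most $C\eps Y^{-1/4}$ and $C\eps Y^{-1/2}$, respectively. Therefore
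\begin{equation}
\E[a_i;\,|w_i|\le X,\ \text{no partner}]\le C_X(\eps^2Y^{-1/4}+\eps^{2.1}).
\label{slow}
\end{equation}

{\it Fast rotors,} $|w_i|>X$. Now $\Omega_i\ne0$, so $a_i=A(e_i)$. Write $\beta_i=1/|w_i|$ and $\beta_m=\beta(m\cdot w)$. Equation~(\ref{rec}) gives
\begin{equation}
a_i\le\frac1{2X}\sum_jJ_{ij}a_j+\frac14\sum_{j,\pm}J_{ij}\,\beta_iA(2e_i\pm e_j).
\label{fast0}
\end{equation}
For $m=2e_i\pm e_j$ we apply Eq.~(\ref{rec}) again, unless $|m\cdot w|\le\beta_i^{1/4}$. This yields
\begin{equation}
\beta_iA(m)\le\beta_i\ind\big[|m\cdot w|\le\beta_i^{1/4}\big]+\beta_i^{3/4}\beta_m\sum_{m'}c_{m'}A(m'),
\label{fast1}
\end{equation}
where the nonrandom weights $c_{m'}$ have a bounded sum. To average over the disorder we split the range of $w_i$. In the inner range, $X<|w_i|\le1/(8g)$, we condition on $w_i$ and use Eq.~(\ref{P1}). In the outer range, $|w_i|>1/(8g)$, we use $\beta_i\le8\eps$ and Eq.~(\ref{P3}).

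The first term of Eq.~(\ref{fast1}) contributes at most $C\eps\E[\beta_i^{5/4};|w_i|>X]\le C\eps^2X^{-1/4}$ from the inner range, and $C\eps(\eps^{5/4})^{9/10}$ from the outer one. The second term contains three kinds of $m'$.

(i) The mode $m'$ involves a third site. Averaging $A(m')\le C\beta_{m'}$ over that site gives $C\eps^{1/2}$. The factor $\beta_i^{3/4}\beta_m$ contributes $C\eps^{7/4}\ln(1/\eps)$ and $C\eps^{3/4+9/10}$ from the two ranges.

(ii) The mode is $m'=ke_i\pm2e_j$ with $k=1$ or $3$. Then $2m-m'=(4-k)e_i$, so $\min(\beta_m,\beta_{m'})\le3\beta_i$. Consequently $\beta_m\beta_{m'}\le C\beta_i^{1/2}(\beta_m^{3/2}+\beta_{m'}^{3/2})$.

(iii) The mode is $m'=ke_i$ with $k=1$ or $3$. One more use of Eq.~(\ref{rec}) gives $A(m')\le C\beta_i\sum_lJ_{il}\sum_{\pm,\pm}\beta_{m''}$, with $m''=(k\pm1)e_i\pm e_l$. Here $\beta_m\beta_{m''}\le\beta_m^{3/2}+\beta_{m''}^{3/2}$.

Kinds (ii) and (iii) thus reduce to terms $\beta_i^{5/4}\beta(kw_i+nw_l)^{3/2}$, with $k$ and $n$ as in Eq.~(\ref{P3}). These contribute $C\eps^2X^{-1/4}$ and $C\eps^{5/4+9/10}$ from the two ranges. Inserting all the estimates into Eq.~(\ref{fast0}) and using translation invariance, we get
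\[
\E[a_i;|w_i|>X]\le\frac{Z_3}{2X}\E a_i+C(\eps^2X^{-1/4}+\eps^{2.1}).
\]
For $X=10$ the first coefficient is less than $1/2$. Together with the bound for slow rotors, this implies $\E a_i\le C\eps^2$. For every $X\ge10$ we conclude that
\begin{equation}
\E[a_i;|w_i|>X]\le C(\eps^2X^{-1/4}+\eps^{2.1}).
\label{fast}
\end{equation}

\paragraph{Summation over pairs. -}

Let $I_{ij}=\ind[|w_i|+|w_j|<J_{ij}]$. We split it as $I^+_{ij}+I^-_{ij}$, where $I_{ij}^+$ is the part with $\sigma_i=\sigma_j=1$. Let $\Delta_i$ be the largest of
\[
\sup\Big|\ind[\Omega_i=0]-\sum_jI^+_{ij}\Big|,\qquad\sup\Big|\av{z_i}-\sum_jI^+_{ij}z^*_{ij}\Big|,\qquad a_i-\sum_jI^+_{ij},
\]
where the second quantity refers to the aligned or the random initial condition. We claim that
\begin{equation}
\E\Delta_i\le\sum_j\E I^-_{ij}+o(\eps^2).
\label{reduction}
\end{equation}

We always have $\Delta_i\le a_i+\sum_jI^+_{ij}$. If $i$ is fast or has no partner, the last sum contains only bonds longer than $Y$, whose total mean is at most $C\eps^2Y^{-4}$. In these two cases $a_i$ is controlled by Eqs.~(\ref{slow}) and (\ref{fast}).

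Otherwise $i$ is slow and has a partner $j$, at one of finitely many positions. Further bonds $I_{il}$ with $l\ne j$ contribute only $O(\eps^3)$. The joint density of $(w_i,w_j)$ on $[-Y,Y]^2$ is at most $C\eps^2$. The variable $q$ is independent of the pair and has $\E q\to0$. We may therefore assume that $q$ is small and that the pair lies in a compact set of non-exceptional points, at a cost that is an arbitrarily small multiple of $\eps^2$. On this set, (a) and (b) give $\Delta_i\le I^-_{ij}+o(1)$. Letting $\eps\to0$, then $Y\to\infty$, and finally $X\to\infty$ proves Eq.~(\ref{reduction}).

For $|w_i|\le1$, the branch $\delta_i\approx n\pi$ contributes $\eps\kappa^{n^2}/\sqrt{2\pi}$ to the density of $w_i$, with a total error $O(\eps^2)$. The region $|w_i|+|w_j|<J_{ij}$ has area $2J_{ij}^2$. Since $Z_6\eps^2/\pi=[1+o(1)]p_*$, we obtain
\[
\sum_j\E I_{ij}=\Big[\Big(\sum_{n\in\mathbb Z}\kappa^{n^2}\Big)^2+o(1)\Big]p_* .
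\]
The same formula holds for $I^+_{ij}$ with even $n$ only. Both squared sums lie between $1$ and $1+5\kappa$.

Disjoint pairs are independent, and $\E I_{ij}I_{il}\le C\eps^3J_{ij}J_{il}$ for $j\ne l$. The lattice averages of $\sum_jI^+_{ij}$ and $\sum_jI^+_{ij}z_{ij}^*$ thus have variance $O(\eps^2/N)=o(\eps^4)$. With Eq.~(\ref{reduction}), this proves Eqs.~(\ref{resp}) and (\ref{resmax}). It also proves Eq.~(\ref{resM0}), because the two signs in Eq.~(\ref{zstar}) are equally likely for uniform initial phases.

For the aligned initial condition, put $\chi=\Phi-\theta$, so that $x_+(0)=2\chi$ and $x_-(0)=0$. In Eq.~(\ref{adler}), $x_-$ tends to $\psi_-$, and $x_+$ tends to $\psi_++2\pi n$ when $|2\chi+\psi_+-2\pi n|<\pi$. The sign in Eq.~(\ref{zstar}) is therefore $\sgn\cos(\chi+\psi_+/2)$. Among the arrested pairs, the angles $\psi_\pm$ become independent with density $\frac12\cos\psi$ on $(-\pi/2,\pi/2)$. The mean of $e^{i\psi_-/2}$ is $2\sqrt2/3$. The mean of $z^*$ is thus $(2\sqrt2/3)e^{i\Phi}K(\chi)$, where
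\[
K(\chi)=\frac12\int_{-\pi/2}^{\pi/2}e^{i(\psi/2-\chi)}\sgn\Big[\cos\Big(\chi+\frac\psi2\Big)\Big]\cos\psi\,d\psi
\]
has period $\pi$. For $\pi/4\le\chi\le3\pi/4$, the sign changes at $\psi=\pi-2\chi$ in $K(\chi)$ and is constant in $K(\chi-\pi/2)$. Integration gives
\[
K(\chi)=1-\frac13e^{-4i\chi}-\frac{2\sqrt2}{3}ie^{-i\chi},\qquad K\Big(\chi-\frac\pi2\Big)=\frac{2\sqrt2}{3}ie^{-i\chi}.
\]
The average of $K$ over two perpendicular bonds is therefore $\frac12(1-\frac13e^{-4i\chi})$ for every $\chi$. Summing over the bonds with the weights $J_{ij}^2/Z_6$ proves Eq.~(\ref{resM}).

\paragraph{Frequency deviation. -}

Let $F_i^0$ be the torque (\ref{model}) with all $\delta_j$ set to zero. It is the derivative with respect to $\phi_i$ of the bounded function $\sum_{k<l}J_{kl}\cos(\phi_k-\theta_{kl})\cos(\phi_l-\theta_{kl})$. Hence $\sum_i\av{F_i^0(w_i+F_i)}=0$. With $\Omega_i=w_i+\av{F_i}$, this gives
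\begin{equation}
\sum_i(w_i^2-\Omega_i^2)=\sum_i\Big[2\av{F_i^0F_i}-2w_i\av{(F_i-F_i^0)}-\av{F_i}^{\,2}\Big].
\label{sumrule}
\end{equation}

The constant Fourier mode of $F_i^0F_i$ is $\frac14\sum_jJ_{ij}^2\cos\delta_j$. Each other mode has $\E A(m)\le C\eps^{1/2}$ by Eq.~(\ref{P2}), and the coefficients are summable. The same estimate controls $\av{F_i}^{\,2}\le V|\av{F_i}|$. The middle term is bounded by $Cg^{-1}\sum_{j,\pm}J_{ij}|\delta_i\delta_j|\beta(w_i\pm w_j)$. By Eq.~(\ref{P3}) and H\"older's inequality with exponents $9$ and $9/8$, its mean is at most $C\delta_0\eps^{-1/5}$.

If $\delta_0^5/\eps\to0$, the right side of Eq.~(\ref{sumrule}) divided by $N$ thus tends to $Z_6/2$, while $\eps^2N^{-1}\sum_iw_i^2\to1$. We obtain $1-Q^2=[Z_6/2+o(1)]\eps^2$ in probability, which is Eq.~(\ref{resQ}).

\paragraph{Isotropic coupling. -}

The same argument applies to Eq.~(\ref{iso}), with the following changes. The Gaussian density is bounded by $\eps$, so Eq.~(\ref{P1}) holds for all $h$ and no outer range is needed. Equation~(\ref{rec}) remains valid. So does Eq.~(\ref{fast}), with the value $X=10$ replaced by $2\sum_jJ_{ij}$.

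For slow rotors we put $T_j=\av{u\sin(\phi_i-\phi_j)}$ and average the derivative of $u\cos(\phi_i-\phi_j)$. This gives $w_jT_j=-\frac12J_{ij}\av u$, plus modes of the types already estimated. Equation~(\ref{slow0}) then holds with the rescaled frequency replaced by
\[
\tilde w_i=w_i+\sum_{j:\,|w_j|>1}\frac{J_{ij}^2}{4w_j}.
\]
The shift is independent of $w_i$, so $\E[|\tilde w_i|^{-s};|w_i|\le X]\le C_X\eps$ for $0<s<1$, conditionally on the other frequencies. We replace the power $3/4$ by an $s\in[3/4,1)$ with $s\alpha>D$. Equation~(\ref{slow}) follows, with $Y^{D-s\alpha}+Y^{1-2s}$ in place of $Y^{-1/4}$.

For a pair we use $\xi_i=\sum_{l\in{\cal F}}J_{il}\cos(\phi_i-\phi_l)/(2w_l)$. The limiting equations are
\[
\dot x_+=w_+,\qquad\dot x_-=w_--J\sin x_- .
\]
Nothing holds the sum of the phases, so the reasoning of case (b), with $\nu_+=w_+$, applies to almost every pair. The proof of Eq.~(\ref{reduction}) now gives $\E a_i=o(\eps^2)$, which implies Eq.~(\ref{resiso}).

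Finally, a moving reference angle adds $-\dot\Theta$ to every equation of motion. This adds $O(\eps^2)$ to $\rho_i$, to $B$ and to the right side of Eq.~(\ref{rec}). The resulting changes in Eqs.~(\ref{slow}) and (\ref{fast}) are at most $C_X\eps^{1+2s}$ and $C\eps^2X^{-3/4}$, which do not affect the conclusion. This proves (III).

\paragraph{Conclusion. -}

The coherent group of the rotor carpet does not end at the mean-field threshold. At weak coupling it consists of mutually arrested pairs, and its weight is given by Eq.~(\ref{pstar}) regardless of the initial condition. The orientational order, on the other hand, remembers the initial condition forever. Both effects come from the part of the hydrodynamic interaction that angular averaging removes.

For the simulated values $\gamma=0.1$ and $\delta_0=10^\circ$, Eq.~(\ref{pstar}) gives $p_*\approx0.11$, where mean-field theory gives zero. This agrees qualitatively with the central peak reported in Ref.~\cite{UG2}, although we have no error bound at these values.

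Our upper bounds concern the time-averaged order $M$, and the instantaneous modulus $S$ is bounded only from below. We have not excluded a collective transition at $\delta_0$ of order $\gamma$, where order might begin to grow from random initial phases. That question, and the lifetime of the remanent order under thermal noise, remain open.

\end{document}
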